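\documentclass[12pt]{amsart}
\calclayout

\title[Approximate subgroups and symmetric differentials]{Approximate subgroups and symmetric differentials on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\II}{\mathrm{II}}

\newtheorem*{Question}{Question}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}

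\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that if the cotangent bundle of a surface of general type is not big, then every quotient of its fundamental group has approximate subgroups of all sizes, with a uniform constant.
We give two criteria for the existence of symmetric differentials which do not require an infinite linear representation, and so obtain a partial answer to a question of Esnault.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a smooth complex projective variety. A {\it symmetric differential} on $X$ is a section of $\Sym^m\Omega_X$ for some $m\geq1$.
Brunebarbe, Klingler and Totaro \cite{BKT} showed that $X$ has a nonzero symmetric differential whenever $\pi_1(X)$ has a finite-dimensional representation with infinite image, over any field.
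This is the linear case of the following question.

\begin{Question}[Esnault, see \cite{BKT}]
If $\pi_1(X)$ is infinite, does $X$ have a nonzero symmetric differential?
\end{Question}

Linear representations do not suffice to decide it. For instance, Hu and Wu \cite{HW} recently constructed projective surfaces whose fundamental groups are infinite and have no nontrivial finite-dimensional representation.

We study the question for surfaces of general type. We do not settle it, even in this case. What we prove is a structural restriction on the fundamental group of any such surface whose cotangent bundle is not big. It involves approximate subgroups in the sense of Tao (Definition \ref{def: approximate}).

\begin{mainthm}\label{thm A}
Let $X$ be a smooth projective surface of general type such that $\Omega_X$ is not big. Then there is a constant $C$, depending only on $X$, with the following property.
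For every quotient $G$ of $\pi_1(X)$, finite or infinite, and every real number $n$ with $1\leq n\leq|G|$, the group $G$ contains a $C$-approximate subgroup $A$ with
$$
n/C\leq|A|\leq Cn.
$$
\end{mainthm}

Many groups have no approximate subgroups in certain ranges of sizes. For a nontrivial finite group $K$, let $D(K)$ denote the least dimension of a nontrivial complex representation of $K$.

\begin{maincor}\label{cor B}
For every smooth projective surface $X$ of general type there is a constant $C$ with the following property. If a finite quotient of $\pi_1(X)$ has a nontrivial normal subgroup $K$ of index $d$ with $D(K)>Cd^3$, then $\Omega_X$ is big.
\end{maincor}

The index $d$ is allowed to grow, so the criterion can be applied to the successive steps of a tower of Galois coverings.

The intersection inequality behind Theorem \ref{thm A} also applies to unitary representations of infinite dimension. A unitary representation is {\it weakly mixing} if it has no nonzero finite-dimensional subrepresentation.

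\begin{mainthm}\label{thm C}
Let $X$ be a smooth projective surface of general type. If $\pi_1(X)$ has a weakly mixing unitary representation with nonzero reduced first cohomology, then $\Omega_X$ is big.
\end{mainthm}

By the work of Bogomolov \cite{Bo} and McQuillan \cite{McQ} (see also \cite{RR}), a surface of general type with big cotangent bundle has only finitely many rational and elliptic curves, and these contain all entire curves. Thus the Green--Griffiths--Lang conjecture holds for the surfaces in Corollary \ref{cor B} and Theorem \ref{thm C}. Remark \ref{rmk: remaining} explains what is left of Esnault's question.

To prove Theorem \ref{thm A}, let $\widetilde X\to X$ be the covering with group $G$. On $(\widetilde X\times\widetilde X)/G$ we consider $L^2$ sections which vanish to high order along the diagonal. Sections of this kind, along a compact submanifold of a covering, were used by Napier and Ramachandran \cite{NR} for weak Lefschetz theorems. The region where the vanishing condition lowers the Bergman function determines a finite set $B\subset G$. A comparison of Monge--Amp\`ere masses on $\widetilde X^3/G$ shows that $b^{-1}a\in B$ for a definite proportion of the pairs $(a,b)\in B\times B$. The concentration of mass along a diagonal is in the spirit of Demailly and P\u aun \cite{DP}.
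\vskip 0.5em
Section \ref{sec 2} fixes notation and states the results that we quote. Section \ref{sec 3} proves the intersection inequality. Section \ref{sec 4} studies Bergman functions on coverings and proves Theorem \ref{thm A} and Corollary \ref{cor B}. Theorem \ref{thm C} is proved in Section \ref{sec 5}.

\section{Preliminaries}\label{sec 2}

Throughout, $X$ is a smooth projective surface of general type. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $X$ and on the choices made in this section, and in particular not on $G$. We normalize $dd^c$ by $dd^c\log|\lambda|^2=\delta_0$ on $\CC$.

\subsection{The cotangent bundle}
Let $\pi:P\to X$ be the bundle of lines in $T_X$, and let $\xi=c_1(\cO_P(1))$, so that $\pi_*\cO_P(m)=\Sym^m\Omega_X$. The bundle $\Omega_X$ is called {\it big} if $\xi$ is big. In that case $X$ has nonzero symmetric differentials.

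We use two standard theorems.

\begin{thm}[Miyaoka \cite{Mi}]\label{thm: Miyaoka}
The restriction of $\Omega_X$ to a general curve in a sufficiently high multiple of an ample linear system is nef.
\end{thm}

\begin{thm}[Siu, see Theorem 2.2.15 in \cite{La}]\label{thm: Siu}
Let $N$ and $N'$ be nef $\mathbb Q$-divisors on an irreducible projective threefold. If $N^3>3N^2\cdot N'$, then $N-N'$ is big.
\end{thm}

Fix a very ample line bundle $L$ on $X$, with a Hermitian metric whose curvature $\omega$ is a K\"ahler form. After replacing $L$ by a power, we may assume the following.
\begin{itemize}
\item[(1)] The class $\xi+\pi^*L$ is nef, and $H:=\xi+2\pi^*L$ is very ample.
\item[(2)] On every covering of $X\times X$, the Bergman function $\cB$ of the space of $L^2$ holomorphic sections of $L\boxtimes L$ satisfies $c\leq\cB\leq C$.
\end{itemize}
Here the {\it Bergman function} of a closed space of $L^2$ holomorphic sections is $\sum|s_i|^2$, where $\{s_i\}$ is an orthonormal basis. In (2), the upper bound is the mean value inequality. The lower bound is the usual construction of peak sections by the $L^2$ estimate on a complete K\"ahler manifold \cite{De}. Both depend only on the local geometry.

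\subsection{Coverings and cells}\label{subsec: cells}
Let $G$ be a quotient of $\pi_1(X)$, and let $\widetilde X\to X$ be the corresponding connected Galois covering. Put
$$
Y:=(\widetilde X\times\widetilde X)/G,\qquad Z:=(\widetilde X\times\widetilde X\times\widetilde X)/G,
$$
where $G$ acts diagonally. Then $Y$ is a connected covering of $X\times X$ of degree $|G|$, and the image $\Delta\subset Y$ of the diagonal is isomorphic to $X$. Let $\omega_Y$ be the sum of the two pull-backs of $\omega$. Define $p_1,p_2,p_3:Z\to Y$ by
$$
p_1(x,y,z)=(x,y),\qquad p_2(x,y,z)=(z,y),\qquad p_3(x,y,z)=(x,z).
$$
The pair $(p_1,p_2)$ identifies $Z$ with the closed subset $Y\times_XY$ of $Y\times Y$.

Fix a relatively compact Borel fundamental domain in the universal covering of $X$, and let $F$ be its image in $\widetilde X$. Then $Y$ is the disjoint union of the {\it cells}
$$
Y_a:=\{(x,y): x\in aF,\ y\in F\},\qquad a\in G.
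$$
A ball of radius one in $Y$ meets at most $C$ cells. Likewise $Z$ is the disjoint union of the sets $Z_{a,b}:=aF\times F\times bF$, each of which has the volume of $X^3$, and
\begin{equation}\label{eq: cells}
p_1(Z_{a,b})=Y_a,\qquad p_2(Z_{a,b})=Y_b,\qquad p_3(Z_{a,b})=Y_{b^{-1}a}.
\end{equation}

\subsection{Approximate subgroups}

\begin{defn}\label{def: approximate}
A finite subset $A$ of a group is a {\it $C$-approximate subgroup} if $1\in A=A^{-1}$ and the product set $A^2$ is covered by at most $C$ left translates of $A$.
\end{defn}

Such a set satisfies $|A^m|\leq C^{m-1}|A|$. We need the non-commutative Balog--Szemer\'edi--Gowers theorem, and a theorem on quasirandom groups.

\begin{thm}[Tao, Theorem 5.4 in \cite{Ta}]\label{thm: BSG}
For every $\delta>0$ there is a number $C_\delta$ with the following property. Let $B_1,B_2$ be subsets of a group with $|B_1|=|B_2|=n$. If the equation $b_1b_2=b_1'b_2'$ has at least $\delta n^3$ solutions with $b_i,b_i'\in B_i$, then the group contains a $C_\delta$-approximate subgroup $A$ with $n/C_\delta\leq|A|\leq C_\delta n$.
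\end{thm}

\begin{thm}[Gowers \cite{Go}, Nikolov--Pyber \cite{NP}]\label{thm: Gowers}
If $K$ is a nontrivial finite group and $B\subset K$ satisfies $|B|>|K|/D(K)^{1/3}$, then the product set $B^3$ equals $K$.
\end{thm}

\section{An intersection inequality}\label{sec 3}

In this section we assume that $\xi$ is not big. The first lemma is a twisted form of Bogomolov's Riemann--Roch argument \cite{Bo}.

\begin{lem}\label{lem: Bogomolov}
Let $a,b\geq0$, and let $D$ be a nef real class on $X$. If $a\xi+bH-\pi^*D$ is pseudoeffective, then $D\cdot L\leq Cb$.
\end{lem}

\begin{proof}
Let $A$ be an ample $\mathbb Q$-divisor on $X$. By Serre duality, the space $H^2(X,\Sym^m\Omega_X(mA))$ is dual to $H^0(X,\Sym^mT_X(K_X-mA))$. For large divisible $m$ the latter vanishes, by restriction to the curves in Theorem \ref{thm: Miyaoka}. The Riemann--Roch theorem therefore gives
$$
\vol(\xi+\pi^*A)\geq(\xi+\pi^*A)^3=c_1^2-c_2+3K_X\cdot A+3A^2.
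$$
By continuity, this holds for all nef real classes $A$.

Let $\Sigma$ be the compact set of nef classes $A$ with $A\cdot L=1$. As $K_X$ is big, $K_X\cdot A\geq c$ on $\Sigma$. Hence there is $r>0$ such that $\xi+r\pi^*A$ is big for all $A\in\Sigma$. By compactness, there is $\varepsilon>0$ such that all the classes $\xi+r\pi^*A-\varepsilon H$ are big.

Suppose that $d:=D\cdot L>0$. Then
$$
(a\xi+bH-\pi^*D)+\frac dr\Big(\xi+\frac rd\pi^*D-\varepsilon H\Big)
=\Big(a+\frac dr\Big)\xi+\Big(b-\frac{\varepsilon d}r\Big)H
$$
is big. Since $\xi$ is not big, we must have $b>\varepsilon d/r$.
\end{proof}

Let $N$ be a nef divisor on a projective modification $P'$ of $P$. We omit pull-backs under modifications from the notation. By the flattening theorem \cite{RG}, after a further modification we may assume that $P'$ is integral and that $\pi$ lifts to a flat morphism $\pi':P'\to X'$, where $\tau:X'\to X$ is a smooth modification. Put
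$$
\gamma(N):=\pi'_*(N^2),\qquad I(N):=\gamma(N)^2.
$$
The class $\gamma(N)$ is nef, because $\gamma(N)\cdot\Gamma=N^2\cdot\pi'^*\Gamma\geq0$ for every curve $\Gamma\subset X'$.

By flatness, $P'\times_{X'}P'$ is irreducible and generically reduced, and $I(N)$ is the intersection number $N_1^2\cdot N_2^2$ on it. Here the subscripts indicate pull-back from the two factors. In particular, $I(N)$ does not depend on the choices. If $N$ is represented by a smooth semipositive form $\theta$ on a smooth modification, then
\begin{equation}\label{eq: I}
I(N)=\int_{P^0\times_XP^0}\theta_1^2\wedge\theta_2^2
\end{equation}
for any dense Zariski open set $P^0\subset P$ over which that modification is an isomorphism.

\begin{prop}\label{prop: intersection}
Let $N$ be a nef and big divisor on a modification of $P$. If $a\xi+2H-N$ is pseudoeffective for some $a\geq0$, then
$$
I(N)\geq c\,(N^3)^2,
$$
where $c$ is independent of $a$ and $N$.
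\end{prop}

\begin{proof}
Write $\gamma=\gamma(N)$, and let $D$ be a nef $\mathbb Q$-divisor on $X'$. By Theorem \ref{thm: Siu}, the divisor $N-\lambda\pi'^*D$ is big for every rational $\lambda>0$ such that $3\lambda\,\gamma\cdot D<N^3$. The push-forward of $\pi'^*D$ to $P$ is $\pi^*\tau_*D$, since the two agree outside finitely many fibres of $\pi$. Hence $a\xi+2H-\lambda\pi^*\tau_*D$ is pseudoeffective. The class $\tau_*D$ is nef, so Lemma \ref{lem: Bogomolov} gives $\lambda\,D\cdot L\leq C$. Taking the supremum over $\lambda$, we obtain
$$
\gamma\cdot D\geq c\,N^3\,(D\cdot L).
$$
With $D=L$ this gives $\gamma\cdot L\geq cN^3$. With $D=\gamma$ it gives $\gamma^2\geq cN^3(\gamma\cdot L)$. The proposition follows.
\end{proof}

\section{Bergman functions and approximate subgroups}\label{sec 4}

We continue to assume that $\xi$ is not big, and we use the notation of Section \ref{subsec: cells}.

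\subsection{Vanishing along the diagonal}
Let $\cH$ be the Hilbert space of $L^2$ holomorphic sections of $L\boxtimes L$ on $Y$, and let $\cB$ be its Bergman function. For an integer $t\geq0$, let $\cH_t$ be the closed subspace of sections vanishing to order at least $t$ along $\Delta$, and let $\cB_t$ be its Bergman function. The conormal bundle of $\Delta$ is $\Omega_X$, so taking leading terms gives an embedding
\begin{equation}\label{eq: graded}
\cH_t/\cH_{t+1}\subset H^0(X,\Sym^t\Omega_X\otimes L^2)=H^0(P,t\xi+2\pi^*L).
\end{equation}
Put
$$
d_t:=\dim\cH_t/\cH_{t+1},\qquad n_t:=\dim\cH/\cH_t=d_0+\dots+d_{t-1}.
$$
We have $1\leq d_0\leq C$. Since $Y$ is connected, $\bigcap_t\cH_t=0$, and therefore
\begin{equation}\label{eq: sup}
\sup_tn_t=\dim\cH=\int_Y\cB\,dV\geq c|G|.
\end{equation}

Fix a smooth function $\chi:\RR\to(-\infty,0]$ with $\chi(r)=r$ for $r\leq-2$ and $\chi(r)=0$ for $r\geq-1$. If $t\geq1$ and $d_t\geq1$, define
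$$
\psi_t:=\chi\big(\log(\cB_t/\cB)\big).
$$

\begin{lem}\label{lem: cutoff}
We have $dd^c\psi_t\geq-C\omega_Y$. The support of $\psi_t$ is compact and meets at most $Cn_t$ cells.
\end{lem}

\begin{proof}
In a local frame of $L\boxtimes L$, the Bergman function of any closed subspace of $\cH$ has the form $\|f\|^2e^{-\varphi}$. Here $\varphi$ is the weight of the metric, and $f$ is a holomorphic map to $\ell^2$ which is uniformly bounded, since $\cB\leq C$. By the Cauchy estimates, all these Bergman functions are uniformly bounded in $C^2$.

It follows that $\psi_t$ is uniformly bounded in $C^2$ on $\{\cB_t>e^{-3}\cB\}$. On $\{\cB_t<e^{-2}\cB\}$ it is the sum of a plurisubharmonic function $\log\|f\|^2$ and a function with uniformly bounded Hessian. This proves the first assertion.

On the support of $\psi_t$ we have $\cB-\cB_t\geq(1-e^{-1})\cB\geq c$. The function $\cB-\cB_t$ is nonnegative and uniformly Lipschitz, and its integral is $n_t$. So a $1$-separated subset of the support has at most $Cn_t$ points, and the second assertion follows.
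\end{proof}

We need one more function. Since $L$ is very ample, there are sections $g_1,\dots,g_l$ of $L\boxtimes L$ on $X\times X$ which generate the ideal of the diagonal. Their leading terms form a base point free subsystem of $|H|$. A fixed tubular neighbourhood of the diagonal lifts isomorphically to a neighbourhood of $\Delta$ in $Y$. On it, put
$$
\rho:=\chi\Big(\log\sum|g_i|^2+C\Big),
$$
with $C$ so large that $\rho$ has compact support there, and extend $\rho$ by zero. Then $dd^c\rho\geq-C\omega_Y$, and the support of $\rho$ meets at most $C$ cells.

\subsection{Counting triples}

\begin{prop}\label{prop: triples}
Let $t\geq1$ and $d_t\geq1$. Then there is a set $B\subset G$ such that $|B|\leq Cn_t$ and
$$
T(B):=\#\{(a,b)\in B\times B: b^{-1}a\in B\}\geq c\,n_{t+1}^2.
$$
\end{prop}

\begin{proof}
Choose $s\in\{1,\dots,t\}$ for which $d_s$ is maximal. Then
\begin{equation}\label{eq: max}
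n_{t+1}\leq d_0+td_s\leq Ctd_s.
\end{equation}
Put $\psi:=\psi_t+\psi_s+\rho$ and $k:=t+s+1$. Let $B$ be the set of $a\in G$ such that $Y_a$ meets $\supp\psi$. By Lemma \ref{lem: cutoff}, $|B|\leq Cn_t$.

\smallskip
{\it Step 1: the leading terms.}
Let $M$ be the moving part of the linear system $\cH_s/\cH_{s+1}$ in \eqref{eq: graded}, on a smooth modification of $P$ where it is base point free. Put $N:=M+H$. Then $N$ is big and base point free, and $(s-1)\xi+2H-N$ is effective. A nondegenerate threefold in $\PP^r$ has degree at least $r-2$, so
$$
d_s\leq h^0(N)\leq N^3+3\leq4N^3.
$$
Proposition \ref{prop: intersection} now gives
\begin{equation}\label{eq: lower I}
I(N)\geq c\,d_s^2.
\end{equation}

Near $\Delta$ we have, in a local frame,
$$
\psi=\log\big(\|f_t\|^2\,\|f_s\|^2\,\|g\|^2\big)+u.
$$
Here $f_t$ and $f_s$ are given by orthonormal bases of $\cH_t$ and $\cH_s$, the map $g$ is $(g_1,\dots,g_l)$, and $u$ is smooth with uniformly bounded Hessian. Choose $C_0$, depending only on $X$, such that $C_0\omega_Y+dd^cu\geq0$ and
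$$
S:=C_0\omega_Y+dd^c\psi\geq0\quad\text{on }Y.
$$

The exceptional divisor of the blow-up of $Y$ along $\Delta$ is $P$. Let $P^0\subset P$ be a dense Zariski open set which avoids the base loci of $\cH_t/\cH_{t+1}$ and $\cH_s/\cH_{s+1}$, and over which the modification above is an isomorphism. Near a point of $P^0$, choose coordinates $(y,\zeta,\lambda)$ on the blow-up with $x=y+\lambda(1,\zeta)$. Then
\begin{equation}\label{eq: local}
\psi=k\log|\lambda|^2+h(y,\zeta,\lambda)
\end{equation}
with $h$ smooth. So the form $S$ on $\{\lambda\neq0\}$ extends smoothly across $\{\lambda=0\}$. Its restriction $\sigma$ to $P^0$ satisfies $\sigma\geq\theta$, where $\theta$ is the sum of the Fubini--Study forms defined by the leading terms of $f_s$ and $g$. The form $\theta$ represents $N$.

\smallskip
{\it Step 2: an upper bound for a Monge--Amp\`ere mass.}
Fix a smooth convex function $\kappa$ with $\kappa(r)=0$ for $r\leq-1$ and $\kappa(r)=r$ for $r\geq1$. For $R>1$, put
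$$
\psi^R:=\kappa(\psi+R)-R,\qquad S_R:=C_0\omega_Y+dd^c\psi^R.
$$
The function $\psi^R$ is smooth and nonpositive, and it vanishes outside $\supp\psi$. With the derivatives of $\kappa$ evaluated at $\psi+R$, we have $S_R\geq\kappa'S+\kappa''d\psi\wedge d^c\psi\geq0$. Hence
\begin{equation}\label{eq: Theta}
S_R^3\geq\Theta_R:=3(\kappa')^2\kappa''\,d\psi\wedge d^c\psi\wedge S^2.
\end{equation}

On $Z$, put $\beta:=C_0(p_1^*\omega_Y+p_2^*\omega_Y)$ and
$$
\phi:=\max_{i=1,2,3}p_i^*\psi^R,\qquad v:=\tfrac14\big(p_1^*\psi^R+p_2^*\psi^R\big).
$$
Both functions are continuous, nonpositive and $\beta$-plurisubharmonic, because $\beta\geq C_0p_3^*\omega_Y$. The support of $\phi$ is compact and contains $\{\phi<v\}$. By \eqref{eq: cells}, it meets at most $T(B)$ of the sets $Z_{a,b}$.

The comparison principle of Bedford and Taylor \cite{BT} applies, since $\max(\phi,v)=\phi$ outside a compact set. Together with Stokes' theorem, it gives
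$$
\int_{\{\phi<v\}}(\beta+dd^cv)^6\leq\int_{\supp\phi}(\beta+dd^c\phi)^6=\int_{\supp\phi}\beta^6\leq C\,T(B).
$$
We have $\beta+dd^cv\geq\frac14(p_1^*S_R+p_2^*S_R)$. By \eqref{eq: Theta}, it follows that
\begin{equation}\label{eq: upper}
\int_{\{\phi<v\}}p_1^*\Theta_R\wedge p_2^*\Theta_R\leq C\,T(B).
\end{equation}

\smallskip
{\it Step 3: the mass near the diagonal.}
We let $R\to\infty$, with everything else fixed. In this step, bounds written as $O(1)$ may depend on anything except $R$.

Use coordinates $(y,\zeta_1,\zeta_2,\lambda_1,\lambda_2)$ on $Z$ with
$$
x=y+\lambda_1(1,\zeta_1),\qquad z=y+\lambda_2(1,\zeta_2),
$$
where $\lambda_1,\lambda_2$ are small and nonzero. Let $(y,\zeta_1,\zeta_2)$ range over a compact subset $Q$ of a chart of $P^0\times_XP^0$.

On the support of $p_1^*\Theta_R\wedge p_2^*\Theta_R$ over $Q$, we have $p_i^*\psi=-R+O(1)$ for $i=1,2$. By \eqref{eq: local}, this means that $k\log|\lambda_i|^2=-R+O(1)$. The Schwarz lemma, applied to $f_t$, $f_s$ and $g$, then gives
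$$
\psi(x,z)\leq k\log|x-z|^2+O(1)\leq-R+O(1).
$$
Thus $\phi=-R+O(1)$ on this support, while $v=-R/2+O(1)$. For large $R$, the support over $Q$ is therefore contained in $\{\phi<v\}$.

Substitute $\lambda_i=e^{-R/2k}\mu_i$. In the new coordinates, $p_i^*\psi+R$ converges smoothly to $k\log|\mu_i|^2+h(y,\zeta_i,0)$, and $p_i^*S$ converges smoothly to $\sigma_i$. The supports stay in a compact subset of $\{\mu_1\mu_2\neq0\}$. The form $\sigma_1^2\wedge\sigma_2^2$ has top degree in $(y,\zeta_1,\zeta_2)$, and integration in each variable $\mu_i$ contributes the factor
$$
k\int_\RR3\kappa'(r)^2\kappa''(r)\,dr=k.
$$
So the mass of $p_1^*\Theta_R\wedge p_2^*\Theta_R$ over $Q$ converges to $k^2\int_Q\sigma_1^2\wedge\sigma_2^2$.

Disjoint compact sets $Q$ give disjoint supports for large $R$, and finite disjoint unions of such sets exhaust $P^0\times_XP^0$ in measure. From \eqref{eq: upper}, \eqref{eq: I}, \eqref{eq: lower I} and \eqref{eq: max}, we conclude that
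$$
C\,T(B)\geq k^2\int_{P^0\times_XP^0}\theta_1^2\wedge\theta_2^2=k^2I(N)\geq c\,t^2d_s^2\geq c\,n_{t+1}^2.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
If $n\leq d_0$, take $A=\{1\}$. If $n\geq\dim\cH$, then $G$ is finite and $c|G|\leq n\leq|G|$ by \eqref{eq: sup}, so we may take $A=G$.

In the remaining case, there is $t\geq1$ with $n_t\leq n<n_{t+1}$. Then $d_t\geq1$, and Proposition \ref{prop: triples} gives a set $B$ with
$$
cn^2\leq T(B)\leq|B|^2\leq Cn^2.
$$
By the Cauchy--Schwarz inequality, the equation $b^{-1}a=b'^{-1}a'$ has at least $T(B)^2/|B|\geq c|B|^3$ solutions in $B$. Theorem \ref{thm: BSG}, applied to $B^{-1}$ and $B$, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor B}]
We may assume that $\Omega_X$ is not big. Let $C_1\geq1$ be the constant of Theorem \ref{thm A}. Let $G$ be a finite quotient of $\pi_1(X)$, and let $K$ be a nontrivial normal subgroup of index $d$. We show that $D(K)\leq(2C_1^7d)^3$.

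Put $n:=|K|/(2C_1^6)$. If $n<1$, then $D(K)\leq|K|<2C_1^6$. Otherwise, let $A$ be the approximate subgroup given by Theorem \ref{thm A}. Then
$$
|A^6|\leq C_1^5|A|\leq|K|/2,
$$
so $(A^2\cap K)^3\neq K$. Some coset of $K$ contains at least $|A|/d$ elements of $A$, and hence
$$
|A^2\cap K|\geq\frac{|A|}d\geq\frac{|K|}{2C_1^7d}.
$$
The bound now follows from Theorem \ref{thm: Gowers}.
\end{proof}

\begin{rmk}
Approximate subgroups cannot be replaced by subgroups in Theorem \ref{thm A}. A smooth ample divisor in an abelian threefold has nef cotangent bundle and $c_1^2=c_2$, so its cotangent bundle is not big. Its fundamental group maps onto $\mathbb Z/p$ for every prime $p$.

The assumption of general type is also needed. The product of an elliptic curve and a curve of genus two does not have big cotangent bundle, although its fundamental group maps onto every alternating group.
\end{rmk}

\section{Unitary representations}\label{sec 5}

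Let $U$ be a unitary representation of $\pi_1(X)$, and let $\cU$ be the associated flat Hilbert bundle on $X$. The reduced first cohomology of $U$ is the space of harmonic $1$-forms with values in $\cU$. By the K\"ahler identities, the $(1,0)$-part of a harmonic form is holomorphic and closed (cf. \cite{Mok,KS}).

\begin{proof}[Proof of Theorem \ref{thm C}]
Suppose that $\xi$ is not big. Let $U$ be weakly mixing, with nonzero reduced first cohomology. After replacing $U$ by its conjugate if necessary, we have a nonzero closed holomorphic $1$-form $\alpha:T_X\to\cU$. On the universal covering, write $\alpha=df$ with $f$ a holomorphic map to $U$. The span of the values of $df$ is invariant under $\pi_1(X)$. By weak mixing and analytic continuation, we obtain:
\begin{itemize}
\item[$(*)$] on every nonempty open set, the values of $df$ span a space of infinite dimension.
\end{itemize}

The components of a holomorphic section of a Hilbert bundle generate a coherent ideal. Principalizing this ideal for $\alpha$ or for $\bigwedge^2\alpha$, according to the generic rank of $\alpha$, we find a smooth modification $\tau:X'\to X$ and a subbundle $\cT\subset\tau^*\cU$ which is generically the image of $\alpha$. The dual $\cT^*$ is Griffiths semipositive. The class $D:=c_1(\cT^*)$ is represented by the pull-back of the Fubini--Study form under the Gauss map $x\mapsto\cT_x$. This map is not constant, by $(*)$. So $D$ is nef and $D\cdot L>0$.

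If $\cT$ has rank one, the nonzero map $\cT^*\to\tau^*\Omega_X$ shows that $\xi-\pi^*\tau_*D$ is effective. This contradicts Lemma \ref{lem: Bogomolov} with $b=0$.

Now let $\cT$ have rank two. Let $M$ be the class of $\cO(1)$ on the bundle of lines in $\cT$, pulled back to a common modification of this bundle and $P$. Then $M$ is nef, $\xi-M$ is effective, and $\gamma(M)=D$. Since $\xi$ is not big, $M^3=0$. Hence the map $(x,[v])\mapsto[df_x(v)]\in\PP(U)$ has rank at most two.

At a point where $f$ is an immersion, let
$$
\II(v,w):=\partial_v\partial_wf\mod\cT_x
$$
be the second fundamental form. The rank of the map above at $(x,[v])$ is $1+\operatorname{rank}\II(v,\cdot)$. Thus $\II(v,\cdot)$ has rank at most one for every $v$. Any two scalar components $q_1,q_2$ of $\II$ are therefore quadratic forms with $dq_1\wedge dq_2=0$, and by Euler's relation they are proportional. So $\II$ is a single quadratic form $q$ times a normal vector.

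Suppose that $q$ is nondegenerate on an open set. Choose local coordinates along its two null foliations. Then the derivatives $f_{11}$ and $f_{22}$ lie in the span of $f_1$ and $f_2$. Differentiating, we see that $f_{112}$ and $f_{122}$ lie in the span of $f_1,f_2,f_{12}$. This three-dimensional span is thus locally constant, which contradicts $(*)$.

Hence $q$ has rank at most one. The Gauss map $x\mapsto\cT_x$ then has rank at most one as well, so $I(M)=D^2=0$. Put $N_t:=tM+H$ for positive integers $t$. The number $I(N_t)$ is a polynomial of degree at most four in $t$, and its coefficient of $t^4$ is $I(M)$. So $I(N_t)=O(t^3)$. On the other hand, since $H-\pi^*L$ is nef,
$$
N_t^3\geq3t^2M^2\cdot H\geq3t^2D\cdot L.
$$
The class $t\xi+2H-N_t$ is effective, so Proposition \ref{prop: intersection} gives $I(N_t)\geq c\,t^4(D\cdot L)^2$. This is a contradiction for large $t$.
\end{proof}

\begin{rmk}\label{rmk: remaining}
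Let $X$ be a surface of general type with no nonzero symmetric differential. Then $\pi_1(X)$ has Kazhdan's property (T). Otherwise, by Shalom \cite{Sh}, it would have an irreducible unitary representation with nonzero reduced first cohomology. This representation is finite-dimensional by Theorem \ref{thm C}, and it has finite image by \cite{BKT}. Its kernel then has infinite abelianization. Induction from the kernel gives a linear representation of $\pi_1(X)$ with infinite image, contrary to \cite{BKT}.

So a counterexample to Esnault's question among these surfaces must have an infinite Kazhdan fundamental group, without infinite linear quotients, all of whose quotients satisfy the conclusion of Theorem \ref{thm A}. Our arguments do not exclude such groups. Indeed, that conclusion holds automatically for finite $p$-groups with $p$ fixed, and for groups with an element of infinite order.
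\end{rmk}

\end{document}
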